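\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\sym}{\mathfrak{S}}

\begin{document}
\title[Complexity of hook Specht modules]{A short proof of the
complexity formula for hook Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lim's theorem that a Specht module labelled
by a hook has complexity equal to the $p$-weight of the hook. When $p$
divides the size $n$ of the hook, the restriction of the module to
$\sym_p\times\sym_{n-p}$ has a filtration in which exactly one factor
has maximal complexity, and the theorem follows. The same method
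recovers Lim's formulae for the stable generic Jordan types of these
modules.
\end{abstract}
\maketitle

\section{Introduction}

The complexity of a module for a finite group, defined by Alperin and
Evens \cite{AE}, measures the growth of its minimal projective
resolution. For a Specht module $S^\mu$ in characteristic $p$, block
theory bounds it by the $p$-weight of $\mu$. Call $\mu$ a $p\times p$
partition if $p$ divides every part and the multiplicity of every
part. Computations led the VIGRE algebra group at the University of
Georgia to predict when the bound is attained.

\begin{conj}[VIGRE]\label{vigre}
The Specht module $S^\mu$ has complexity smaller than the $p$-weight
of $\mu$ precisely when $\mu$ is a $p\times p$ partition.
\end{conj}

Hemmer \cite{He} proved that the complexity does drop for $p\times p$
partitions, and Lim \cite{Lim} proved Conjecture \ref{vigre} for
hooks. We know of no other proof that covers all hooks. Lim obtains
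the lower bound by computing generic Jordan types, first for signed
permutation modules and then for hooks, by two inductions on the leg
length. These use the Littlewood--Richardson rule, the branching
theorem and Nakayama's conjecture. The hard case is that in which $p$
divides $n=|\mu|$. There one has to show, by means of Garnir
relations, that a certain extension splits over a generic shifted
cyclic subgroup.

The splitting is needed because both ends of that extension have
maximal complexity, so they might cancel in the middle term. We avoid
the problem by restricting to $\sym_p\times\sym_{n-p}$. The
restriction has a filtration whose nonzero factors are indexed by at
most $p$ consecutive integers, and a factor has maximal complexity
exactly when $p$ divides its index. There is just one such factor, so
nothing can cancel it. The proof needs only the description of
$S^\mu$ as an exterior power and the textbook properties of
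complexity. It uses no blocks, varieties or Jordan types, and it is
the same for all primes.

\begin{rem}
The ingredients are known. The exterior power description goes back to
Peel \cite{Pe}; see \cite[\S5]{GLW} for its history. The filtration is
the hook case of the James--Peel filtration of a Specht module
restricted to a Young subgroup \cite{JP}, and Jiang \cite[\S4]{Ji}
sorts the basis of the exterior power in the same way to compute fixed
points. We find the complexity of each factor by the method used for
permutation and signed permutation modules in \cite[3.2.2]{HN} and
\cite[Theorem 3.1(ii)]{Lim}. We claim no novelty when $p\nmid n$: for
indecomposable $S^\mu$, that case is implicit in Wildon's computation
of the vertex \cite[Theorem 2]{Wi}. The contribution of this note is
the argument of \S\ref{divisible}.
\end{rem}

\begin{thm}[Lim]\label{main}
Let $p$ be any prime and $\mu$ any hook partition. In characteristic
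$p$, the Specht module $S^\mu$ has complexity equal to the $p$-weight
of $\mu$.
\end{thm}

\section{Background and notation}

Our general references are \cite[Chapter 5]{Be} for complexity and
\cite{JK} for symmetric groups. Throughout, $k$ is an algebraically
closed field of characteristic $p>0$, groups are finite and modules
are finite-dimensional.

Let $P_\bullet$ be a minimal projective resolution of a $kG$-module
$M$. The complexity $c_G(M)$ is the least integer $c\geq 0$ such that
$\dim P_i=O(i^{c-1})$. The $p$-rank $r_p(G)$ is the largest rank of an
elementary abelian $p$-subgroup of $G$. It is additive over direct
products, and $r_p(\sym_m)=\lfloor m/p\rfloor$. The following facts
are standard; we recall the reasons.

\begin{prop}\label{cx}
Let $M$ be a $kG$-module, $H\leq G$ and $N$ a $kH$-module.
\begin{enumerate}
\item[(i)] In a short exact sequence of $kG$-modules, if two terms
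have complexity less than $d$, then so does the third.
\item[(ii)] $c_H(M{\downarrow_H})\leq c_G(M)$, with equality if
$p\nmid[G:H]$.
\item[(iii)] $c_G(N{\uparrow^G})=c_H(N)$.
\item[(iv)] $c_G(M)\leq r_p(G)$, with equality if $p\nmid\dim M$.
\end{enumerate}
\end{prop}

\begin{proof}
The projective cover of a simple module $D$ occurs in $P_i$ with
multiplicity $\dim\operatorname{Ext}^i_{kG}(M,D)$, so (i) follows from
the long exact sequence for $\operatorname{Ext}$. Restriction,
induction and tensoring with a module preserve projective resolutions
and their rate of growth, so they do not increase complexity. Neither
does passing to a direct summand. Now $M$ is a summand of
$M{\downarrow_H}{\uparrow^G}$ if $p\nmid[G:H]$, and $N$ is always a
summand of $N{\uparrow^G}{\downarrow_H}$. This gives (ii) and (iii).
Finally, $M=k\otimes M$, and $k$ is a summand of $M\otimes M^*$ if
$p\nmid\dim M$. So (iv) follows from Quillen's theorem \cite{Qu} that
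$c_G(k)=r_p(G)$.
\end{proof}

From now on $\mu=(a,1^b)$, where $a\geq1$ and $b\geq0$, and $n=a+b$.
The $p$-weight $w$ of $\mu$ is the number of its hook lengths
divisible by $p$ (see \cite[\S2.7]{JK}). The hook lengths are
$1,\ldots,a-1$ along the arm, $1,\ldots,b$ along the leg, and $n$ at
the corner. If $p\mid n$, the residues of $a-1$ and $b$ modulo $p$ add
up to $p-1$. Hence
\begin{equation}\label{weight}
w=\begin{cases}
\lfloor (a-1)/p\rfloor+\lfloor b/p\rfloor&\text{if }p\nmid n,\\
n/p&\text{if }p\mid n.
\end{cases}
\end{equation}

For a finite set $X$, let $kX$ be the permutation module for $\sym_X$
with basis $\{e_x\mid x\in X\}$, and let $S_X$ be the submodule of
vectors with coordinate sum zero. Thus
$S_{\{1,\ldots,n\}}=S^{(n-1,1)}$ for $n\geq2$. In every characteristic
there is an isomorphism of $k\sym_n$-modules
\begin{equation}\label{hook}
S^\mu\cong\Lambda^bS_{\{1,\ldots,n\}}
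\end{equation}
(see \cite[Proposition 2.3]{MZ} or \cite[Proposition 5.1]{GLW}). It
sends the standard polytabloid with first column $1,i_1,\ldots,i_b$ to
$(e_{i_1}-e_1)\wedge\cdots\wedge(e_{i_b}-e_1)$.

\section{Exterior powers}

\begin{lem}\label{induced}
For $0\leq j\leq|X|$, the $k\sym_X$-module $\Lambda^jkX$ is induced
from a one-dimensional module for $\sym_j\times\sym_{|X|-j}$.
\end{lem}

\begin{proof}
The module is the direct sum of the lines
$k\,e_{x_1}\wedge\cdots\wedge e_{x_j}$, one for each $j$-subset of
$X$. The group $\sym_X$ permutes these lines transitively, with
stabilizer $\sym_j\times\sym_{|X|-j}$.
\end{proof}

\begin{lem}\label{filtration}
Let $\{1,\ldots,n\}=A\sqcup B$ with $A\neq\varnothing$. The
restriction of $S^\mu$ to $\sym_A\times\sym_B$ has a filtration
$0=L_{-1}\subseteq L_0\subseteq\cdots\subseteq L_b$ with factors
\[
F_j=L_j/L_{j-1}\cong\Lambda^{b-j}S_A\boxtimes\Lambda^jkB
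\qquad(0\leq j\leq b),
\]
where $\boxtimes$ is the outer tensor product.
\end{lem}

\begin{proof}
Put $S=S_{\{1,\ldots,n\}}$. Forgetting the coordinates indexed by $A$
gives an exact sequence of $k(\sym_A\times\sym_B)$-modules
\[
0\longrightarrow S_A\longrightarrow S\longrightarrow kB
\longrightarrow0.
\]
The map $S\to kB$, written $v\mapsto\bar v$, is onto because it sends
$e_y-e_x$ to $e_y$ for $x\in A$ and $y\in B$. Identify $S^\mu$ with
$\Lambda^bS$ by \eqref{hook}, and take the usual filtration of the
exterior power of an extension: $L_j$ is spanned by the products of
$b$ vectors of which at least $b-j$ lie in $S_A$. The rule
\[
u\otimes(\bar v_1\wedge\cdots\wedge\bar v_j)\longmapsto
u\wedge v_1\wedge\cdots\wedge v_j+L_{j-1}
\]
defines a homomorphism
$\Lambda^{b-j}S_A\boxtimes\Lambda^jkB\to F_j$. Extending a basis of
$S_A$ to a basis of $S$, we see that it carries a basis to a basis.
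\end{proof}

\section{Proof of Theorem \ref{main}}

We apply Lemma \ref{filtration} with $|A|=1$ if $p\nmid n$, and with
$|A|=p$ if $p\mid n$.

\subsection{Hooks of size prime to $p$}\label{coprime}

Take $A=\{n\}$. Then $S_A=0$, so $F_b$ is the only nonzero factor and
$S^\mu{\downarrow_{\sym_{n-1}}}\cong\Lambda^bkB$. By Lemma
\ref{induced}, this is induced from a one-dimensional module for
$\sym_b\times\sym_{a-1}$. The index $n$ of $\sym_{n-1}$ in $\sym_n$ is
prime to $p$, so Proposition \ref{cx}(ii)--(iv) and \eqref{weight}
give
\[
c_{\sym_n}(S^\mu)=c_{\sym_{n-1}}(\Lambda^bkB)
=r_p(\sym_b\times\sym_{a-1})=w.
\]

\subsection{Hooks of size divisible by $p$}\label{divisible}

Here $n=wp$ by \eqref{weight}. Take $A=\{1,\ldots,p\}$ and
$H=\sym_A\times\sym_B$. Since $\dim S_A=p-1$, the nonzero factors
$F_j$ are those with
\begin{equation}\label{range}
b-p<j\leq b\qquad\text{and}\qquad0\leq j\leq n-p.
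\end{equation}
By Lemma \ref{induced}, such a factor is induced from a module of
dimension $\binom{p-1}{b-j}$ for
$\sym_p\times\sym_j\times\sym_{n-p-j}$. This dimension divides
$(p-1)!$, so it is prime to $p$. By Proposition \ref{cx}(iii) and
(iv),
\[
c_H(F_j)=1+\left\lfloor\frac jp\right\rfloor
+\left\lfloor\frac{n-p-j}p\right\rfloor
=\begin{cases}w&\text{if }p\mid j,\\ w-1&\text{if }p\nmid j.\end{cases}
\]
Exactly one multiple of $p$, namely $t=p\lfloor b/p\rfloor$, satisfies
the first condition in \eqref{range}. It also satisfies the second,
because $0\leq b<n$ and $p\mid n$. Thus $F_t$ has complexity $w$, and
every other factor has smaller complexity.

By Proposition \ref{cx}(i), both $L_{t-1}$ and $L_b/L_t$ have
complexity less than $w$. If the same were true of
$L_b=S^\mu{\downarrow_H}$, it would be true of $L_t$, and then of
$F_t=L_t/L_{t-1}$, a contradiction. Hence, by Proposition
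\ref{cx}(ii) and (iv),
\[
w\leq c_H(S^\mu{\downarrow_H})\leq c_{\sym_n}(S^\mu)
\leq r_p(\sym_n)=w.
\]
This proves Theorem \ref{main}.\qed

\subsection{Generic Jordan types}

Lim's proof also yields stable generic Jordan types
\cite[Theorems 4.1 and 4.5]{Lim}. They were not needed above, but they
too can be read off from Lemma \ref{filtration}.

For $1\leq s\leq n/p$, let $E_s=\langle g_1,\ldots,g_s\rangle$, where
$g_i$ is the cycle $((i-1)p+1,\ldots,ip)$. For $0\neq\alpha\in k^s$,
the element $u_\alpha=1+\sum_i\alpha_i(g_i-1)$ of $kE_s$ has order
$p$. Its stable Jordan type on a module lists the sizes of its Jordan
blocks, omitting those of size $p$. The stable generic Jordan type is
the one that occurs for a dense open set of $\alpha$.

\begin{prop}
Suppose that no coordinate of $\alpha\in k^s$ is zero.
\begin{enumerate}
\item[(i)] If $sp<n$, the stable Jordan type of $u_\alpha$ on $S^\mu$
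is $(1^N)$, where $N=\sum_c\binom sc\binom{n-1-sp}{b-cp}$.
\item[(ii)] If $sp=n$, write $b=vp+b_0$ with $0\leq b_0<p$, and put
$N=\binom{s-1}v$. The stable Jordan type of $u_\alpha$ on $S^\mu$ is
$(1^N)$ for even $b_0$ and $((p-1)^N)$ for odd $b_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $A=\{n\}$ in (i) and $A=\{1,\ldots,p\}$ in (ii), so that
$E_s\leq\sym_A\times\sym_B$. The module $F_j{\downarrow_{E_s}}$ is a
direct sum with one term for each $E_s$-orbit of $j$-subsets
$J\subseteq B$, and this term is induced from the stabilizer of $J$.
If $J$ is fixed by $E_s$, the term is $\Lambda^{b-j}S_A$. If some
$g_l$ moves $J$, the stabilizer lies in
$E'=\langle g_i\mid i\neq l\rangle$, so the term is induced from $E'$.
It is then free over $k\langle u_\alpha\rangle$, because
$\alpha_l\neq0$ implies $kE_s=k\langle u_\alpha\rangle\otimes kE'$.

In (i), only $F_b$ is nonzero, and $N$ counts the fixed $b$-subsets of
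$B$. Each contributes a trivial summand, as required.

In (ii), a fixed subset has size divisible by $p$. So all factors
other than $F_{vp}$ are free over $k\langle u_\alpha\rangle$, and they
split off because free modules are projective and injective. There are
$N$ fixed subsets of size $vp$. Up to free summands we are left with
$N$ copies of $\Lambda^{b_0}S_A$, on which $u_\alpha-1$ acts as
$\alpha_1(g_1-1)$. Taking exterior powers of $0\to S_A\to kA\to k\to0$
gives exact sequences
\[
0\longrightarrow\Lambda^iS_A\longrightarrow\Lambda^ikA
\longrightarrow\Lambda^{i-1}S_A\longrightarrow0.
\]
For $0<i<p$ the middle term is free over $k\langle g_1\rangle$, since
$g_1$ fixes no $i$-subset of $A$. Up to free summands,
$\Lambda^{b_0}S_A$ is therefore the $b_0$th syzygy of the trivial
$k\langle g_1\rangle$-module. This is a single Jordan block, of size
$1$ for even $b_0$ and of size $p-1$ for odd $b_0$.
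\end{proof}

\end{document}
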